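\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thmstar}{Theorem A*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\hb}{\partial^h}
\newcommand{\vb}{\partial^v}
\newcommand{\Cob}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ng}{\mathcal{N}^{\mathrm{good}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{\Large\bfseries\scshape a short proof of the stable homology theorem\\
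for odd-dimensional manifold triads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fernandes determined the homology of the moduli space of a manifold triad of
dimension $2n+1\geq 7$ after stabilization by $S^n\times D^{n+1}$. We give a much
shorter proof, under the same hypotheses and for arbitrary tangential structures.
Parametrized surgery on the cobordism category is replaced by a homotopy colimit
over a cube of elementary surgeries, and the geometry in the middle dimension is
organized around a single local move.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results.}

Let $N$ be a compact smooth manifold triad of dimension $2n+1$. Its boundary is
the union of a horizontal part $\hb N$ and a vertical part $\vb N$, which meet in
their common boundary $\partial^{hv}N$. Write $\BDiff_{\vb}(N)$ for the
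classifying space of the group of diffeomorphisms that fix $\vb N$. Fernandes
\cite{F} computed its homology after stabilization by $V_1=S^n\times D^{n+1}$.
This paper gives a simpler proof of that theorem.

\subsubsection*{The work of Galatius and Randal-Williams.}
In dimension $2n$, stabilization by $S^n\times S^n$ makes the homology of moduli
spaces of manifolds computable from Thom spectra. This was proved for surfaces by
Madsen and Weiss \cite{MW} and in general by Galatius and Randal-Williams
\cite{GRW14,GRWII}. The general argument has two large parts. \emph{Surgery on
morphisms} shrinks the cobordism category to a category of highly connected
cobordisms with the same classifying space. \emph{Stable stability} shows that
these cobordisms act invertibly on stable homology.

\subsubsection*{The odd-dimensional analog.}
Botvinnik and Perlmutter \cite{BP} treated the handlebodies
$V_g=\natural^gV_1$ for $n\geq4$. Fernandes carried both parts of the
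even-dimensional argument over to general triads, and Fernandes and Nadig
\cite{FN} have since added a homological stability theorem.

Call a map of pairs $(X,X')\to(B,B^\partial)$ \emph{strongly $n$-connected} if
$X'\to B^\partial$ is $n$-connected and the map $X\cup_{X'}B^\partial\to B$ from
the homotopy pushout is $(n+1)$-connected. A \emph{Moore--Postnikov
$n$-factorization} of a map of pairs is a strongly $n$-connected cofibration
followed by a fibration whose fibers are $n$-truncated on total spaces and
$(n-1)$-truncated on subspaces. For a map
$\Theta=(\theta,\theta^\partial)\colon(B,B^\partial)\to(\BO(2n+1),\BO(2n))$, let
$\MT\Theta$ be the cofiber of $\Sigma^{-1}\MT\theta^\partial\to\MT\theta$. Put
$\BDiff_{\vb}(N_\infty)=\hocolim_g\BDiff_{\vb}(N\natural V_g)$.

\begin{mainthm}[Fernandes]\label{A}
Let $n\geq3$, and let $N$ be a connected compact $(2n+1)$-dimensional triad with
$(N,\hb N)$ $1$-connected and $\partial^{hv}N\neq\emptyset$. Let
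$\Theta_N\circ l_N$ be a Moore--Postnikov $n$-factorization of the tangent
classifier of $(N,\hb N)$. Then the Pontrjagin--Thom map
\[
\BDiff_{\vb}(N_\infty)\longrightarrow
\bigl(\Omega^\infty\MT\Theta_N\bigr)_{h\Aut_{\vb N}(\Theta_N)}
\]
is acyclic onto the path component it hits.
\end{mainthm}

\begin{rmk}\leavevmode
\begin{enumerate}[label=(\textit{\roman*})]
\item A map is \emph{acyclic} if its homotopy fibers have the homology of a
point. The monoid $\Aut_{\vb N}(\Theta_N)$ consists of the self-equivalences of
the source of $\Theta_N$ over its target and under $(\vb N,\partial^{hv}N)$.
\item As in the proof in \cite{F}, this monoid acts on the space of paths in
$\Omega^{\infty-1}\MT\Theta_N$ from the base point to the point given by
$\vb N$. The nullbordism $N$ identifies that space with
$\Omega^\infty\MT\Theta_N$, and this is the action meant above.
\item We also prove the version with arbitrary tangential structures, which is
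Theorem A* in Section~\ref{s:general}.
\end{enumerate}
\end{rmk}

\subsubsection*{Stable moduli spaces of nullbordisms.}
Let $\Cob$ be the cobordism category of $\Theta$-manifolds with boundary. For an
object $P$, let $\Ng(P)$ be the moduli space of nullbordisms of $P$ whose
structure map is strongly $n$-connected. Let $F(P)$ be its stabilization by
$V_1$, and let $Y(P)$ be the space of paths from $\emptyset$ to $P$ in $B\Cob$.
As in \cite{F}, Theorem~\ref{A} is deduced from the following statement.

\begin{mainthm}[Fernandes]\label{B}
Let $n\geq3$, let $B^\partial$ be path-connected, and let $(B,B^\partial)$ be
$1$-connected. If $\partial P\neq\emptyset$ and $\Ng(P)\neq\emptyset$, then
$F(P)\to Y(P)$ is acyclic.
\end{mainthm}

\subsubsection*{On the proof.}
We keep stable stability as an intermediate step. The ideas of resolving a moduli
space by parallel discs, of composing a handle with its mirror image, and of
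comparing topologized with discrete complexes come from \cite{GRWI,GRWII}, and
were adapted to triads in \cite{F}. The simplifications are the following.
\begin{enumerate}[label=(\textit{\roman*})]
\item There is no surgery on morphisms. We enlarge $F$ by a homotopy colimit over
a cube of elementary surgeries. This leaves its homology unchanged and removes the
connectivity condition, after which $F$ is a colimit of representable functors.
The $\Theta$-ends, the auxiliary submanifold $L$ and the geometric connectivity
theorem of \cite{F} are then not needed. The cube is modelled on the homotopy
colimit over surgeries of Madsen and Weiss \cite{MW}, which Perlmutter \cite{P}
extended to higher dimensions, but no parametrized Morse theory enters.
\item In the middle dimension one local move removes intersections and produces a
dual at the same time. A disc with a dual has a highly connected complement by a
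retraction argument. This replaces the analysis of kernels and images of homotopy
groups in \cite[Section 5]{F}. For discs in the boundary the move is Norman's
trick \cite{Nor}. To prepare half-discs for it we use piping, as in Wall's
$\pi$--$\pi$ theorem \cite{Wall} and in \cite[Appendix C]{BP}.
\item One resolution serves for all handles of index at least $n$, and lower
handles need none.
\end{enumerate}
No result of \cite{F} or \cite{BP} is used, nor is the even-dimensional theorem.
Besides standard differential topology and homotopy theory, we rely on Genauer's
computation of $B\Cob$, on three facts about handles from \cite{BNR}, and on
Weiss' lemma on microfibrations. Each is stated where it is used.

\subsubsection*{Structure of the paper.}
Section~\ref{s:prelim} sets up handles and tangential structures.
Section~\ref{s:stab} derives stable stability from a resolution theorem, which is
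proved in Section~\ref{s:res}. Theorem~\ref{B} is proved in
Section~\ref{s:group}, and Theorems~\ref{A} and A* in Section~\ref{s:general}.

\section{Triads, handles and cobordisms.}\label{s:prelim}

This section fixes conventions and collects the elementary facts needed later.
Until the end of Section~\ref{s:group} we fix $n\geq3$ and $\Theta$ as in
Theorem~\ref{B}, and we take $(B,B^\partial)$ to be a CW pair. Corners are
smoothed and collars are chosen without comment. Homology is integral, and
contractible means weakly contractible.

\subsection{The cobordism category.}

A \emph{$\Theta$-structure} on a triad $N$ consists of bundle maps
$TN\to\theta^*\gamma_{2n+1}$ and $T\hb N\to(\theta^\partial)^*\gamma_{2n}$ that
are compatible under adding the inward normal. The underlying map
$(N,\hb N)\to(B,B^\partial)$ is the \emph{structure map}. All triads carry
$\Theta$-structures.

The objects of $\Cob$ are compact $2n$-manifolds $P$ with boundary, with a
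$\Theta$-structure on $\varepsilon^1\oplus TP$. The morphisms $W\colon P\leadsto
P'$ are triads with $\vb W=P\sqcup P'$. We regard this topological category
\cite{Gen,St} as an $\infty$-category, symmetric monoidal under disjoint union.
The space $\N(P)=\Cob(\emptyset,P)$ is the disjoint union, over the diffeomorphism
types of triads $N$ with $\vb N=P$, of the homotopy orbits of
$\mathrm{Diff}_{\vb}(N)$ on the space of $\Theta$-structures extending that of
$P$. There is a natural map $\N(P)\to Y(P)$.

\begin{thm}[{Genauer \cite[Theorem 4.5]{Gen}}]\label{genauer}
The Pontrjagin--Thom construction gives a weak equivalence
$B\Cob\simeq\Omega^{\infty-1}\MT\Theta$, natural in $\Theta$.
\end{thm}

We use three standard properties of $\Cob$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A cobordism diffeomorphic to a cylinder is an isomorphism,
whatever its $\Theta$-structure.
\item\label{C2} For $W\colon P'\leadsto P$, the homotopy fiber of
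$\N(P')\to\N(P)$ over $N$ is the space of embeddings $W\to N$ relative to $P$,
together with a homotopy relative to $P$ between the two $\Theta$-structures on
$W$. This is the isotopy extension theorem.
\item\label{C3} Every object $T$ has a dual $\overline T$, and
$\N(T\sqcup-)\simeq\Cob(\overline T,-)$. Since $T\sqcup\overline T$ is
nullbordant, $T\sqcup-$ induces a self-equivalence of $B\Cob$.
\end{enumerate}

The next lemma is a form of the group completion theorem \cite{MS}.

\begin{lemma}\label{gc}
Let $J$ be an $\infty$-category with contractible classifying space, and let
$\Phi$ be a $J$-diagram of spaces and homology equivalences. Then each map
$\Phi(j)\to\hocolim\Phi$ is a homology equivalence.
\end{lemma}
\begin{proof}
The diagram of chain complexes $C_*\Phi$ inverts all morphisms. It therefore
factors through $BJ\simeq*$ and is constant.
\end{proof}

The spaces we compare are homotopy colimits, over contractible categories, of
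spaces mapping to various $Y(P)$. Every cobordism induces an equivalence on $Y$.
So each such space maps to a homotopy colimit of $Y(P)$'s that is equivalent to
any one of them, and our maps cover equivalences of these targets. Call such a map
a \emph{$Y$-equivalence} if it induces homology isomorphisms on all homotopy
fibers over the target. Homotopy fibers commute with these homotopy colimits.
Hence $Y$-equivalences are preserved by them, satisfy two-out-of-three, and obey
Lemma~\ref{gc}.

\subsection{Handles.}

A \emph{cell of index $i$} is one of the following.
\begin{itemize}
\item The \emph{disc} $A=D^i$, with $A^h=A$ and $\vb A=S^{i-1}$.
\item The \emph{half-disc} $A=D^{i+1}_+$, with flat face $A^h$ and round face
$\vb A$.
\end{itemize}
Maps out of a cell are maps of pairs out of $(A,A^h)$. Thus a disc in a triad lies
in the horizontal boundary, and an embedded half-disc is required to be neat.

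A \emph{handle of index $j$} is a product $H=A\times C$ of two cells of different
kinds, of indices $j$ and $2n-j$. It has horizontal boundary $A^h\times C^h$ and
is attached along $\vb A\times C$. We call $A$ the \emph{core} and $C$ the
\emph{cocore}. The handle is a \emph{right} handle if $A$ is a disc, and a
\emph{left} handle otherwise. (In \cite{BNR,F} the index of a left handle is
larger by one.) We also use the word handle for the resulting cobordism, which up
to isomorphism is a product away from $H$. A \emph{cap}
$D^{2n+1}\colon S^{2n}\leadsto\emptyset$ counts as a handle of index $2n+1$. The
usual handles attached to the interior of $P$ are called \emph{interior handles}.

We need the following from \cite[Lemma 2.10 and Theorems 2.27, 3.1, 5.1]{BNR}. The
orientations assumed there play no role in these statements.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every cobordism is a composite of handles and interior handles.
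\item\label{H2} An interior handle of index $1\leq j\leq 2n$, attached to
components with non-empty boundary, is the composite of a left and a right handle.
\item\label{H3} Two consecutive handles of the same kind and of indices $j$ and
$j+1$ compose to a cylinder if the boundary of the first cocore meets the boundary
of the second core transversely in one point.
\end{enumerate}

\subsection{Connectivity.}

For a triad $N$ put $X(N)=N\cup_{\hb N}B^\partial$.

\begin{defn}
Let $0\leq m\leq2n+1$. A triad $N$ is \emph{$m$-good} if $\hb N\to B^\partial$ is
$\lfloor m/2\rfloor$-connected and $X(N)\to B$ is $\lceil m/2\rceil$-connected.
The $m$-good triads form a union of components $\N^m(P)\subset\N(P)$. We say
\emph{good} for $(2n+1)$-good.
\end{defn}

So $N$ is good exactly when its structure map is strongly $n$-connected. It is
$0$-good exactly when $\hb N\neq\emptyset$.

\begin{lemma}\label{good}\leavevmode
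\begin{enumerate}[label=(\roman*)]
\item Attaching a handle of index at least $\lfloor m/2\rfloor$ preserves
$m$-goodness.
\item Attaching a handle of index greater than $n$ has no effect on whether a
triad is $m$-good.
\item If $N$ is good, then $\hb N$ is connected and $(N,\hb N)$ is $1$-connected.
For a cell $C$ of index at most $n$, every lift to $N$ of the restriction to
$\vb C$ of a map $C\to(B,B^\partial)$ extends to a lift of that map, up to
homotopy relative to $\vb C$.
\end{enumerate}
\end{lemma}
\begin{proof}
A left or right handle of index $j$ attaches a $j$-cell to $\hb N$. A right handle
leaves $X(N)$ unchanged, and a left handle attaches a $(j+1)$-cell to it. A cap
only attaches a $(2n+1)$-cell to $X(N)$. This gives (i) and (ii).

If $N$ is good, then $\hb N\to B^\partial$ and $N\to X(N)\to B$ are $n$-connected.
This gives the first two claims of (iii), and the lifting property for discs. The
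square formed by $\hb N$, $N$, $B^\partial$ and $B$ is $(n+1)$-cocartesian, and
its two initial maps are $1$- and $n$-connected. By the Blakers--Massey theorem
\cite[Theorem 4.2.3]{MV}, the map $\hb N\to N\times^h_BB^\partial$ is
$n$-connected. This is the lifting property for half-discs.
\end{proof}

\subsection{Structures on handles.}

Let $\mathrm{St}_i(\RR^d)$ be the Stiefel manifold of $i$-frames. All our
obstructions lie in the groups
\begin{equation}\label{stiefel}
\begin{gathered}
\pi_j\mathrm{St}_i(\RR^{2n})=0\quad(j<2n-i),\\
\pi_j\bigl(\mathrm{St}_{i+1}(\RR^{2n+1}),\mathrm{St}_i(\RR^{2n})\bigr)
\cong\pi_jS^{2n}=0\quad(j<2n).
\end{gathered}
\end{equation}

\begin{lemma}\label{attach}
Let $A$ be a cell of index $i\leq n$.
\begin{enumerate}[label=(\roman*)]
\item Given an embedding $\vb A\to P$ and an extension of its structure map over
$A$, there is a handle starting at $P$ with core $A$ and this structure map on the
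core. The same holds for cocores of handles ending at $P$.
\item Every handle $h\colon P\leadsto P'$ with core $A$ has a \emph{mirror}
$\bar h\colon P''\leadsto P$. Its underlying cobordism and its structure map are
the reflections of those of $h$, and it is a product wherever $h$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Along $\vb A$ we are given a monomorphism from $TA$ to the bundle pulled back
along the structure map. It extends over $A$ by \eqref{stiefel}. A trivialization
of its complement frames $\vb A$ in $P$ and defines the structure on $A\times C$.

(ii) Pull back the structure of $h$ along the reflection. On the product part,
correct it by the bundle automorphism that reverses the cobordism direction. We
must extend this automorphism over $A\times C$. Along the attaching region it is
the reflection in the collar vector $x$ of $A$. Let $y$ be a constant vector
tangent to $C^h$. The reflections in $\cos(s)x+\sin(s)y$ deform it to the
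reflection in $y$, which is defined on all of $A\times C$.
\end{proof}

\begin{defn}
Let $D\subset P$ be a $2n$-dimensional half-disc whose flat face lies in
$\partial P$. A \emph{stabilization at $D$} is a cobordism that is a product
outside $D\times I$ and has $(D\times I)\natural V_1$ in place of $D\times I$. We
require the structure map of this piece to be null-homotopic as a map of pairs.
\end{defn}

The source and target of a stabilization may carry different structures over $D$.
A stabilization consists of a right and a left handle of index $n$, so it
preserves goodness. Consider the sphere $e=S^n\times\{*\}\subset\partial V_1$ and
the disc $f=\{*\}\times D^{n+1}\subset V_1$. A structure on $V_1$ is
\emph{standard} if, near each of $e$ and $f$, it is homotopic to one pulled back
along the standard embedding of that neighborhood in a half-ball. The
stabilizations of \cite{F} use standard structures. The next lemma shows that
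ours are no more general.

\begin{lemma}\label{unique}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Two stabilizations with the same source $P$, at half-discs meeting the same
component of $\partial P$, differ by composition with an isomorphism. The same
holds for two stabilizations with the same target.
\item In every stabilization, $V_1$ can be parametrized so that its structure is
standard.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(V_1,\hb V_1)$ is equivalent to the wedge $(e,e)\vee(f,\partial f)$. A
structure with null-homotopic structure map is homotopic to one induced by a
framing of this pair. Relative to a base half-ball, the framings form a torsor
under
\[
\pi_n\mathrm O(2n)\times\pi_{n+1}(\mathrm O(2n+1),\mathrm O(2n))
\cong\pi_n\mathrm O ,
\]
by \eqref{stiefel}. So the framing near $e$ can be prescribed freely and there is
no choice near $f$. In particular one framing is standard.

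For $\rho\colon S^n\to\mathrm O(n+1)$ constant near the base point, the
diffeomorphism $(x,y)\mapsto(x,\rho(x)y)$ changes the framing by the stable class
of $\rho$. Since $\pi_n\mathrm O(n+1)\to\pi_n\mathrm O$ is onto, these
diffeomorphisms act transitively on framings. This proves (ii).

For (i), slide one copy of $V_1$ to the other along $\partial P$, reflecting it if
necessary, and match the two structures by such a diffeomorphism. The cobordism
deformation retracts to $P\vee V_1$, so the structures are now homotopic relative
to $P$. A homotopy changes the other end by an isomorphism, by \ref{C1}.
\end{proof}

\section{Stable stability.}\label{s:stab}

The goal of this section is to prove that handles of index at least $n$ act
invertibly on stable homology. Let $P$ be an object with a chosen half-disc $D$.
Choose stabilizations $\sigma\colon P^g\leadsto P^{g+1}$ at $D$, with $P^0=P$, and
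put
\[
F(P)=\hocolim_g\Ng(P^g).
\]
All other cobordisms in this section are products near $D$. They commute with
$\sigma$, so they induce maps on $F$ whenever they preserve goodness.

\begin{thm}[Stable stability]\label{stable}
Every handle $P'\leadsto P$ of index at least $n$ induces a $Y$-equivalence
$F(P')\to F(P)$.
\end{thm}

\subsection{The resolution.}

Let $H=A\times C$ be a left or right handle of index at least $n$ ending at $P$,
so that $A\times\vb C\subset P\setminus D$. Let $O$ be a non-empty open subset of
the interior of $A^h$. We call its points \emph{slots} and put
$C_t=\{t\}\times C$.

\begin{defn}
Let $N\in\N(P)$. A \emph{cocore in slot $t$} is an embedding $C_t\to N$ with a
normal framing, both standard near $\vb C_t\subset P$, together with a homotopy
relative to $\vb C_t$ from the induced $\Theta$-structure on $TH|_{C_t}$ to that
of $H$. A \emph{system} is a finite set of disjoint cocores in distinct slots. It
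is \emph{admissible} if the complement of a tubular neighborhood of it is good.
\end{defn}

Subsystems of admissible systems are admissible by Lemma~\ref{good}(i). For a
finite non-empty $S\subset O$, define $F(P;S)$ like $F(P)$, using triads together
with an admissible system whose set of slots is $S$. Let $P_S\leadsto P$ be the
cobordism formed by thin subhandles of $H$ around the $C_t$ with $t\in S$. Cutting
out the system gives $F(P;S)\simeq F(P_S)$, by \ref{C2}.

\begin{thm}\label{resolution}
Forgetting the cocores gives a weak equivalence $\hocolim_SF(P;S)\to F(P)$.
\end{thm}

The proof is given in Section~\ref{s:res}. The poset of finite non-empty subsets
of $O$ is contractible, and the construction only involves $H$ near $O\times C$.
So we obtain the following.

\begin{cor}\label{local}
Let $W\colon P'\leadsto P$ be a composite of handles of index at least $n$ that is
a product near $O\times\vb C$. If each of the resulting cobordisms
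$W_S\colon P'_S\leadsto P_S$ induces a $Y$-equivalence, then so does $W$.\qed
\end{cor}

\subsection{Deducing stable stability.}

\begin{lemma}\label{otherstab}
Every stabilization $\tau\colon P'\leadsto P$ at a half-disc $D'$ disjoint from
$D$ induces a $Y$-equivalence.
\end{lemma}
\begin{proof}
Suppose first that $D$ and $D'$ meet the same component of $\partial P$. Consider
the commutative ladder formed by $\sigma$ and $\tau$, and take the homology of the
homotopy fibers over a point of $Y$. By Lemma~\ref{unique}(i), the maps $\sigma$
and $\tau$ leaving a given group have the same kernel. Likewise the maps $\sigma$
and $\tau$ arriving at a given group have the same image. Hence $\tau$ is
bijective on the colimits along $\sigma$.

In general, use Lemma~\ref{attach}(i) to choose $H$ with cocore an arc $D^1$
joining the two components of $\partial P$, away from $D$ and $D'$. In every $P_S$
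the half-discs $D$ and $D'$ meet the same boundary component. Now apply
Corollary~\ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
\emph{Index $n$.} Regard the handle $h\colon P'\leadsto P$ as a thin subhandle
around $C_0$ of a handle $H=A\times C$, and choose $O$ away from it. Let $\bar h$
be its mirror and put $\alpha=h\circ\bar h$. This cobordism is a product away from
$\delta=\vb C_0\subset P$. It is obtained from $P\times I$ by surgery along
$\delta\times\{\frac12\}$. If $C$ is a half-disc, the surgery drills out the
$n$-disc $\delta$. If $C$ is a disc, it attaches an $n$-handle to the horizontal
boundary along the sphere $\delta$.

We claim that every $\alpha_S$ is a stabilization. Choose an arc $a\subset A^h$
from $0$ to a point $t'$ on the boundary of one of the subhandles indexed by $S$,
avoiding the others. Then
\[
C'=(a\times\vb C)\cup C_{t'}
\]
is a copy of $C$ in $P_S$. It bounds $\delta$, compatibly with the normal framing
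of $\delta$. So the surgery is trivial: over a half-disc neighborhood $D'$ of
$C'$, the cobordism $\alpha_S$ is $(D'\times I)\natural V_1$.

This piece is equivalent to the wedge of two subspaces. One is the union of the
core of $h$ with its mirror image, and the other is $C_0\cup C'$. On both, the
structure map factors through the contractible pair $(H,\hb H)$. So the structure
map of the piece is null-homotopic, which proves the claim.

By Lemma~\ref{otherstab} and Corollary~\ref{local}, $\alpha$ induces a
$Y$-equivalence. Hence every handle $h$ of index $n$ is surjective on the homology
of the fibers, and its mirror is injective. The mirror is itself a handle of index
$n$, so it is also surjective. Thus $\bar h$ induces a $Y$-equivalence, and
therefore so does $h$.

\emph{Index $n<j\leq2n$.} We use induction on $j$. Let $H$ be the given handle
$P'\leadsto P$, and let $O$ be the interior of $A^h$. Attaching $H$ together with
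its cocores $C_t$ defines maps $F(P')\to F(P;S)$, compatible as $S$ varies. Under
$F(P;S)\simeq F(P_S)$, such a map attaches the complement in $H$ of the subhandles
indexed by $S$. This complement consists of $|S|-1$ handles of index $j-1$, so the
map is a $Y$-equivalence. Hence so is
\[
F(P')\simeq\hocolim_SF(P')\longrightarrow\hocolim_SF(P;S)\simeq F(P).
\]

\emph{Caps.} By Lemma~\ref{attach}(i) we can precede a cap by a right handle
$D^{2n}\leadsto S^{2n}$ of index $2n$. The composite is a left handle of index
$2n$, so two-out-of-three applies.
\end{proof}

\section{Proof of the resolution theorem.}\label{s:res}

This section proves Theorem~\ref{resolution}. We first reduce it to a statement
about discrete simplicial complexes. We then describe the local move and use it to
cone off finite subcomplexes.

\subsection{Discretization.}

The following lemma is used again in Section~\ref{s:group}. In it, a system is any
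finite set of disjoint submanifolds that carry distinct labels and possibly further
data. Let $\K$ be a Hausdorff topological poset of systems, ordered by inclusion,
and let $\K^\delta$ be the same poset with the discrete topology. Call
$\tau,\rho\in\K$ \emph{compatible} if they are disjoint, share no label, and
$\tau\cup\rho\in\K$.

\begin{lemma}\label{discrete}
Suppose that compatibility passes to smaller elements of $\K$, and that
compatibility with a fixed $\rho$ is an open condition. Suppose that $\K^\delta$ is
contractible and that, for every $\tau$, so is its subposet of elements compatible
with $\tau$. Then $\K$ is contractible.
\end{lemma}
\begin{proof}
We use Weiss' lemma \cite{Weiss} in the form of \cite[Corollary 2.9]{GRWI}. Let
$Z$ be a Hausdorff space, $L_\bullet$ a semi-simplicial set, and
$E_\bullet\subset Z\times L_\bullet$ a degreewise open semi-simplicial subspace. If
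$|E_\bullet|\to Z$ has contractible fibers, then it is a weak equivalence.

Let $\mathcal P\subset\K\times\K^\delta$ be the poset of compatible pairs. Its
nerve is the diagonal of the bisimplicial space of pairs of chains with compatible
top elements. Apply the lemma with $Z$ the space of $p$-chains in $\K$, for each
$p$. It follows that the first projection $|\mathcal P|\to|\K|$ is a weak
equivalence. The inclusions $\tau\subset\tau\cup\rho\supset\rho$ show that this
projection is homotopic to a map that factors through $|\K^\delta|\simeq*$.
\end{proof}

Fix a good triad $N$, and let $N_\infty$ be the union of its stabilizations. The
homotopy fiber over $N$ of the map in Theorem~\ref{resolution} is the realization
of the topological poset $\K$ of non-empty systems in $N_\infty$ that are
admissible at some finite stage. Admissibility is invariant under isotopy, so
Lemma~\ref{discrete} applies, and $\K^\delta$ is the face poset of a simplicial
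complex.

We must show that this complex and all its links are contractible. A finite
subcomplex of the link of $\tau$ lies in the complement of a thin neighborhood of
$\tau$. That complement is again a good triad, with a smaller open set of slots.
So it suffices to prove the following for all $N$ and $O$.

\begin{prop}\label{cone}
Every finite subcomplex of the simplicial complex of admissible systems in
$N_\infty$ is null-homotopic in that complex.
\end{prop}

\subsection{Cocores below the middle dimension.}

Define \emph{immersed cocores} by allowing immersions in place of embeddings. To
specify one, it is enough to give the immersion and a homotopy between the two
bundle monomorphisms from $TC$ to $\Theta^*\gamma$. Indeed, such a homotopy
identifies the normal bundles and so supplies the framing.

Every slot contains an immersed cocore. To see this, lift the structure map of
$C_t$ to $N$ by Lemma~\ref{good}(iii), and carry the bundle monomorphism along the
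homotopy. Then apply the Smale--Hirsch theorem \cite{Hir}, first on $C^h$ and then
on $C$.

If $C$ has index less than $n$, a generic immersed cocore is embedded and misses
any finite number of given ones. Every system is admissible by
Lemma~\ref{good}(ii). So a generic cocore in an unused slot cones off a given
finite subcomplex, which proves Proposition~\ref{cone} in this case.

\subsection{The local move.}

From now on $C$ has index $n$. If $C$ is a half-disc, the obstruction to covering a
homotopy of structure maps by a homotopy of the monomorphisms lies in
$\pi_{n+1}S^{2n}=0$. For half-discs we therefore only need to keep track of the
homotopy class of the structure map relative to $\vb C$.

A \emph{dual} of a cocore is a submanifold with null-homotopic structure map that
meets the cocore transversely in exactly one point. It is required to be a sphere
$S^n\subset\hb N$ if $C$ is a half-disc, and a neat disc $D^{n+1}\subset N$ if $C$
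is a disc.

\begin{lemma}\label{dual}
A system in a good triad is admissible if each of its members has a dual that
misses the other members.
\end{lemma}
\begin{proof}
By induction we may assume that there is one cocore. The triad $N$ is obtained
from the complement $N'$ by attaching a handle, whose core is a neighborhood of
the intersection point in the dual. The rest of the dual is a null-homotopy of the
attaching map. So $(N,\hb N)$ is equivalent to the wedge of $(N',\hb N')$ with the
dual, and the structure map is null-homotopic on the second summand. Hence
$\hb N'\to B^\partial$ and $X(N')\to B$ are, up to homotopy, retracts of the
corresponding maps for $N$. They are therefore as highly connected.
\end{proof}

A \emph{patch} is a smaller copy $\Delta\subset C\setminus\vb C$ of $C$, with
$\Delta^h=\Delta\cap C^h$.

\begin{lemma}\label{engulf}
Let $\Gamma$ and $Z$ be disjoint subsets of $C\setminus\vb C$. If $C$ is a disc,
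suppose that they are finite. If $C$ is a half-disc, suppose that $\Gamma$ is a
compact neat $1$-manifold and $Z$ is a finite union of such. Then there is a patch
$\Delta$ disjoint from $Z$ with $\Gamma\subset\Delta\setminus\vb\Delta$.
\end{lemma}
\begin{proof}
Homotope $\Gamma$ into a small patch $\Delta_0$ that misses $Z$. A generic such
homotopy is an isotopy avoiding $Z$; for half-discs this uses $1+1+1<n+1$. Extend
it to an ambient isotopy supported away from $Z$ and $\vb C$, and pull back
$\Delta_0$.
\end{proof}

\begin{lemma}[The move]\label{move}
Consider finitely many immersed cocores in $N_\infty$. Let $u$ be one of them, and
let $\Delta$ be a patch on which $u$ is injective. Suppose that all other sheets,
of $u$ or of the other cocores, meet $u(\Delta)$ transversely and miss
$u(\vb\Delta)$. Then $u$ and the sheets meeting $u(\Delta)$ can be changed, to new
immersed cocores in the same slots, so that
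\begin{enumerate}[label=(\roman*)]
\item the intersections on $u(\Delta)$ disappear and no new ones are created;
\item $u$ acquires a dual that meets no other sheet.
\end{enumerate}
The change and the dual lie in the union $\Omega'$ of a thin neighborhood $\Omega$
of $u(\Delta)$, an unused copy of $V_1$, and a thin tube joining the two.
\end{lemma}
\begin{proof}
The horizontal boundary is connected, and the cocores meet it in codimension $n$.
So the tube can follow an arc in it that misses the cocores and any regions used
in earlier moves. As $\Omega$ is a half-ball, $\Omega'\cong\Omega\natural V_1$ has
null-homotopic structure map. By Lemma~\ref{unique}(ii) we may take $V_1$ to be
standard.

Suppose $C$ is a disc. Replace $u$ by its connected sum with $e$ along the tube.
Parallel copies of the sphere $\partial f$ are disjoint, and each meets the new $u$
once. For each intersection point on $u(\Delta)$, tube the other sheet along an arc
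in $u$ into its own copy of $\partial f$. One further copy of $f$ is the dual. It
remains to see that summing a sheet with $e$ or $\partial f$ preserves the homotopy
class of its bundle monomorphism. These spheres are standard, so a neighborhood of
the sphere and of the connecting arc embeds in $\RR^{2n}$ compatibly with the
structure. There the sum is isotopic to the original sheet.

Suppose $C$ is a half-disc. Then $\delta=u(\vb\Delta)$ is an unknotted $n$-disc in
$\Omega$. Drill out a thin neighborhood of $\delta$, declare the new boundary
$D^n\times S^n$ to be horizontal, and discard the part of $u$ parametrized by
$\Delta$. What remains of $u$ is again a half-disc. The other sheets are untouched,
and their intersections with $u(\Delta)$ are gone. The meridian $\{0\}\times S^n$
meets $u$ once and meets nothing else.

Since $\delta$ is unknotted, the drilled half-ball is diffeomorphic to
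$\Omega\natural V_1\cong\Omega'$. We can choose the diffeomorphism to be the
identity near the places where the cocores enter $\Omega$. Transport all sheets and
the meridian along it. If we first deform the structure map to be constant on
$\Omega'$, then the structure maps of the cocores are unchanged up to
reparametrization. So they are again immersed cocores, and the meridian is a dual.
\end{proof}

\begin{lemma}\label{exist}
Every slot contains an embedded cocore in $N_\infty$.
\end{lemma}
\begin{proof}
Start with a generic immersed cocore $w$. If $C$ is a disc, remove each double
point by applying the move to a small patch around one of its two preimages.

If $C$ is a half-disc, there are no triple points, and the double points form
finitely many arcs and circles. We first open up the circles. Choose a point on a
double circle. Join its two preimages to $C^h$ by disjoint arcs $a_1$ and $a_2$
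that otherwise avoid the double locus. Since $(N,\hb N)$ is $1$-connected, there is
a triangle $T$ with sides $w(a_1)$, $w(a_2)$ and an arc in the horizontal boundary.
Since $2+(n+1)<2n+1$, we may take $T$ to be embedded, to meet $w$ only along the
first two sides, and to leave $w$ in a normal direction there.

Now remove a thin neighborhood of $T$ from $N_\infty$, and remove its preimage from
$C$. This takes one half-ball away from $N_\infty$ and two from $C$, each resting
on the horizontal boundary. Both manifolds are thus unchanged up to isotopy, and so
is the homotopy class of $w$. The double circle has become an arc.

Once all double curves are arcs, each has two disjoint arcs as its preimage. By
Lemma~\ref{engulf}, one of the two lies in a patch that misses the rest of the
double locus. The move on that patch removes the double arc.
\end{proof}

\subsection{Cocores in the middle dimension.}

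\begin{proof}[Proof of Proposition~\ref{cone}]
Let $K$ be a finite subcomplex, with vertices $v_1,\dots,v_r$. By
Lemma~\ref{exist}, choose an embedded cocore $w$ in an unused slot, transverse to
all the $v_j$. Use the normal framings to push each $v_j$ off itself, to a cocore
$u_j$ in a nearby unused slot. If the push-offs are small, then $u_j$ is disjoint
from $v_j$, and also from $v_l$ and $u_l$ whenever $\{v_j,v_l\}$ is an edge of $K$.

After a small perturbation, each $u_j$ is transverse to all the other cocores.
Moreover, $u_j\cap w$ misses all $v_l$ and all $u_l$ with $l\neq j$, because triple
intersections have negative expected dimension. By Lemma~\ref{engulf} there is a
patch $\Delta_j$ in $u_j$ that contains $u_j\cap w$ and meets no cocore other than
$u_j$ and $w$.

Apply the move to each $\Delta_j$, and then to a small patch in $w$ that meets
nothing else. The $v_j$ are unchanged, and no new intersections arise. Now $w$ is
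disjoint from every $u_j$, and each of $u_1,\dots,u_r,w$ has a dual that misses all
the other cocores.

Let $\{v_j\}_{j\in J}$ be a simplex of $K$. Its complement is good, so
Lemma~\ref{dual}, applied in that complement, shows that $\{v_j,u_j\}_{j\in J}$ is
admissible. The same lemma shows that $\{u_j\}_{j\in J}\cup\{w\}$ is admissible.
Hence the inclusion of $K$ is contiguous to the simplicial map $v_j\mapsto u_j$,
and that map is contiguous to the constant map at $w$.
\end{proof}

This completes the proofs of Theorems~\ref{resolution} and~\ref{stable}.

\section{Stable homology and group completion.}\label{s:group}

In this section we prove Theorem~\ref{B}. Write $P_0$ for the object in its
statement, fix a half-disc in $P_0$, and fix a good nullbordism $N_0$ of $P_0$. We
remove the condition of goodness one step at a time.

\subsection{Surgeries.}

\begin{defn}
Let $1\leq m\leq2n+1$ and $k=\lfloor m/2\rfloor$. A \emph{surgery of weight $m$} is
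a pair of cobordisms
\[
\emptyset\xleftarrow{\ U\ }Q\xrightarrow{\ h\ }Q'
\]
in which $h$ is a handle of index $k$. The \emph{hole} $U$ is a trivial tubular
neighborhood of a sphere $S^{k-1}\subset\hb U$ if $m$ is even, and of a neat disc
$D^k$ if $m$ is odd. Given an embedding of $U$ in a triad as in \ref{C2}, we
\emph{perform} the surgery by removing $U$ and attaching $h$ to the new vertical
boundary $Q$.
\end{defn}

As a cobordism $Q\leadsto\emptyset$, the hole consists of two handles of indices
$2n-k+1$ and $2n$, or of a single cap if $m=1$. By Lemma~\ref{good}(ii), making or
filling a hole has no effect on any degree of goodness. A surgery leaves behind a
vertical boundary $Q'$, and we make no attempt to close it up.

Call a set $\Lambda$ of surgeries of weight $m$ \emph{ample} if it contains
infinitely many copies of each. A \emph{system} in $N$ is now a finite set of
disjoint embedded holes, labelled by distinct elements of $\Lambda$. Up to
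contractible choice we need only record their central spheres or discs, with normal
framings and homotopies of structures. A system is \emph{sufficient} if performing
it gives an $m$-good triad.

The next lemma is a relative form of a result of Wall \cite{WallFin}.

\begin{lemma}\label{finite}
Let $k\geq1$. Let $X\to E$ and $X_0\to E$ be maps to a path-connected space, under
a space $E_0$, from finite CW complexes relative to $E_0$. Suppose that they are
$(k-1)$-connected and $k$-connected, respectively. Then $X\to E$ can be made
$k$-connected by attaching finitely many $k$-cells.
\end{lemma}
\begin{proof}
Attach possibly infinitely many $k$-cells to obtain a $k$-connected map
$X_\infty\to E$, and replace $X_0$ by its $k$-skeleton. Under $E_0$ and, up to
homotopy, over $E$, there are maps $X^{(k-1)}\to X_0\to X_\infty$ whose composite
is homotopic to the inclusion. The second map and the homotopy involve only
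finitely many new cells. Let $X'$ be $X$ with these cells attached.

Then $\pi_kX'\to\pi_kE$ is onto, because $X_0\to E$ factors through $X'$. The
surjection $\pi_{k-1}X^{(k-1)}\to\pi_{k-1}X'$ factors through
$\pi_{k-1}X_0\cong\pi_{k-1}E$. Hence $\pi_{k-1}X'\to\pi_{k-1}E$ is injective.
\end{proof}

\begin{lemma}\label{sufficient}
Let $N$ be $(m-1)$-good, and let $\Lambda$ be an ample set of surgeries of weight
$m$. Then any enlargement of a sufficient system is sufficient, and the topological
poset of sufficient systems is contractible.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{good}(i) and (ii). We next show that a
sufficient system exists. It is enough to find finitely many cells of index $k$,
attached along disjoint embedded spheres or discs with trivial normal bundles, that
make $N$ $m$-good. We then take tubular neighborhoods as holes, and realize each
cell by a handle attached along a parallel copy in $Q$, using
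Lemma~\ref{attach}(i).

If $m=1$, the map $X(N)\to B$ is $1$-connected as soon as every component of $N$
meets $\hb N$. So we attach one half-disc of index $0$ to each closed component.

If $m=2k$, apply Lemma~\ref{finite} to $\hb N\to B^\partial$, with
$X_0=\hb N_0$ and $E_0=\emptyset$. The attaching maps $S^{k-1}\to\hb N$ can be
taken to be disjoint embeddings. Their normal bundles are stably trivial, and hence
trivial since $k\leq n$.

If $m=2k+1\geq3$, apply Lemma~\ref{finite} to $X(N)\to B$, with $X_0=X(N_0)$ and
$E_0=B^\partial$. This gives finitely many $(k+1)$-cells. The pair $(X(N),N)$ is
$k$-connected, so their attaching maps can be moved into $N$. Every component of
$N$ meets $\hb N$, so we can move one hemisphere of each attaching map to a point
of $\hb N$. Each cell is then a half-disc attached along a map
$(D^k,S^{k-1})\to(N,\hb N)$. Since $2k<2n+1$, these maps can be made disjoint neat
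embeddings.

By general position and ampleness, a sufficient system $\rho$ can be chosen
disjoint from any finite number of given systems, and with unused labels. The
inclusions $\tau\subset\tau\cup\rho\supset\rho$ then contract any finite subposet.
This verifies the hypotheses of Lemma~\ref{discrete}.
\end{proof}

\subsection{The cube of surgeries.}

For a set $\Lambda$ of surgeries, let $J(\Lambda)$ be the poset of functions
$z\colon\Lambda\to\{-\leftarrow0\to+\}$ that take the value $-$ at all but finitely
many points. It is contractible, being a union of subdivided cubes. Define a
functor $z\mapsto R_z$ from $J(\Lambda)$ to $\Cob$ by
\[
R_z=\bigsqcup_{z(\lambda)=0}Q_\lambda\ \sqcup\bigsqcup_{z(\lambda)=+}Q'_\lambda ,
\]
where $0\to-$ acts by $U_\lambda$ and $0\to+$ acts by $h_\lambda$. If all surgeries
in $\Lambda$ have weight at least $m$, put
\[
\N^m_\Lambda(T)=\hocolim_{z\in J(\Lambda)}\N^m(T\sqcup R_z).
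\]
This is defined by Lemma~\ref{good}(i).

\begin{prop}\label{relax}
Let $\Lambda$ be an ample set of surgeries of weight $m$. For every object $T$, the
inclusion $\N^m_\Lambda(T)\to\N^{m-1}_\Lambda(T)$ is a $Y$-equivalence.
\end{prop}
\begin{proof}
In the definition of $\N^{m-1}_\Lambda(T)$, replace each diagram
$\emptyset\leftarrow Q\to Q'$ by $\emptyset\leftarrow Q=Q$, and call the resulting
space $E$. Over $z$ it parametrizes triads with a hole for each $\lambda$ with
$z(\lambda)\neq-$. We call the holes with $z(\lambda)=+$ \emph{marked}. Let
$E'\subset E$ be the part where attaching the handles $h_\lambda$ to the marked
holes gives an $m$-good triad. Attaching these handles defines the second map of
pairs in
\begin{equation}\label{factor}
\bigl(\N^{m-1}(T),\N^m(T)\bigr)\longrightarrow(E,E')\longrightarrow
\bigl(\N^{m-1}_\Lambda(T),\N^m_\Lambda(T)\bigr).
\end{equation}
The first map and the composite are the inclusions at $z\equiv-$.

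Filling all holes defines a map $E\to\N^{m-1}(T)$. By \ref{C2}, its homotopy fiber
over $N$ is the realization of the poset of pairs $\rho\subset\tau$ of systems in
$N$. Here $\rho$ consists of the marked holes and may grow, while $\tau$ consists
of all holes and may shrink. This is the edgewise subdivision of the poset of all
systems, which has a least element and so is contractible.

The homotopy fiber of $E'\to\N^{m-1}(T)$ is the subposet on which $\rho$ is
sufficient. By Lemma~\ref{sufficient}, this is the edgewise subdivision of the
poset of sufficient systems, and it is contractible. Hence $E'\to E$ is a weak
equivalence.

The factorization \eqref{factor} is natural for handles of index at least
$\lfloor m/2\rfloor$ attached to $T$. Let $\Lambda_0\subset\Lambda$ be finite.
Apply \eqref{factor} to the ample set $\Lambda\setminus\Lambda_0$ and the objects
$T\sqcup R_z$ with $z\in J(\Lambda_0)$, and take the homotopy colimit over $z$. We
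find that
\[
\bigl(\N^{m-1}_{\Lambda_0}(T),\N^m_{\Lambda_0}(T)\bigr)\longrightarrow
\bigl(\N^{m-1}_\Lambda(T),\N^m_\Lambda(T)\bigr)
\]
factors through a pair whose inclusion is a weak equivalence. So it is zero on the
relative homology of the fibers over $Y$. The target is the filtered colimit of the
sources, so its relative homology vanishes.
\end{proof}

Choose an ample set $\Lambda_m$ in each weight, and let $\Lambda_{>m}$ be the union
of those of weight greater than $m$. For $0\leq m\leq2n+1$ and any object $P$, put
\[
G^m(P)=\hocolim_g\ \N^m_{\Lambda_{>m}}(P_0^g\sqcup P).
\]
This is functorial for handles of index at least $\lfloor m/2\rfloor$ attached to
$P$. We have $G^{2n+1}(P)=F(P_0\sqcup P)$, and there are natural maps
$G^m\to G^{m-1}$. We say that $G^m$ \emph{inverts} a cobordism if it sends it to a
$Y$-equivalence.

\begin{lemma}\label{low}
Let $i=\lfloor m/2\rfloor<n$. If $G^m$ inverts all handles of index greater than
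$i$, then it inverts those of index $i$.
\end{lemma}
\begin{proof}
Let $h$ be a handle of index $i$ starting at $P$. Take two thin parallel subhandles
$h_0$ and $h_1$ of it, with disjoint attaching regions. Up to isomorphism $h_0$ is
$h$. Let $\bar h_1\colon P''\leadsto P$ be the mirror of $h_1$. It has index
$2n-i>i$, so it is inverted, and it commutes with $h_0$. It therefore suffices to
show that $h_0$ is inverted when attached to $P''$.

The target of this handle contains a sphere or disc $\Sigma$ made of three pieces:
a parallel copy of the core of $h_0$, a band joining the two attaching regions, and
a parallel copy of the mirrored core of $h_1$. It meets the boundary of the cocore
of $h_0$ transversely in one point. Its structure map factors through the
contractible pair $(H,\hb H)$ underlying $h$. By Lemma~\ref{attach}(i) we can
attach a handle of index $i+1\leq n$ along $\Sigma$, and by \ref{H3} it cancels
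$h_0$. The claim follows from \ref{C1} and two-out-of-three.
\end{proof}

\begin{prop}\label{induction}
Each $G^m$ inverts the handles of index at least $\lfloor m/2\rfloor$. For
$m\geq1$, the map $G^m(P)\to G^{m-1}(P)$ is a $Y$-equivalence.
\end{prop}
\begin{proof}
For $m=2n+1$ the first claim is Theorem~\ref{stable}. Suppose it holds for some
$m\geq1$, and factor the map in the second claim as
\[
G^m(P)\longrightarrow\hocolim_{z\in J(\Lambda_m)}G^m(P\sqcup R_z)
\longrightarrow G^{m-1}(P).
\]
All maps in the middle diagram are given by handles of index at least
$\lfloor m/2\rfloor$. So the first map is a $Y$-equivalence by Lemma~\ref{gc}. The
second is a homotopy colimit of the $Y$-equivalences of Proposition~\ref{relax}.
This proves the second claim for $m$.

By naturality, $G^{m-1}$ inverts the handles of index at least
$\lfloor m/2\rfloor$. If $m$ is odd, this is the first claim for $m-1$. If $m$ is
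even, Lemma~\ref{low} supplies the one remaining index.
\end{proof}

\subsection{The group completion argument.}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $\partial P_0\neq\emptyset$, every triad occurring in $G=G^0$ is $0$-good. So
$G$ is a functor on all of $\Cob$, of the form
\[
G(P)=\hocolim_j\N(T_j\sqcup P).
\]
Here $j=(g,z)$ ranges over a contractible poset and $T_j=P_0^g\sqcup R_z$. Write
$Y_G(P)=\hocolim_jY(T_j\sqcup P)$. By Proposition~\ref{induction}, the map
$F(P_0)\to G(\emptyset)$ is a $Y$-equivalence. It remains to show that
$G(P)\to Y_G(P)$ is acyclic.

We first check that $G$ inverts every cobordism. It inverts all handles, including
caps, by Proposition~\ref{induction}. By \ref{H1} we need only consider interior
handles of index at most $2n$. An interior $0$-handle, followed by a left handle of
index $0$ on the new sphere, is a right handle of index $0$. For an interior handle
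of positive index, attach a left handle of index $0$ to each component of the
source, away from the attaching region. These commute with the interior handle, and
by \ref{H2} they turn it into a composite of two handles. In both cases
two-out-of-three applies.

By \ref{C3}, the functor $\N(T_j\sqcup-)$ is corepresentable, so its homotopy
colimit over $\Cob$ is contractible. The homotopy colimit of $Y(T_j\sqcup-)$ over
$\Cob$ is a homotopy fiber of the equivalence $T_j\sqcup-\colon B\Cob\to B\Cob$, so
it is contractible too. Therefore
\[
\hocolim_\Cob G\simeq*\simeq\hocolim_\Cob Y_G .
\]
Let $\mathcal E$ be the $\infty$-category of pairs $(P,y)$ with $y\in Y_G(P)$. Let
$\Phi(P,y)$ be the homotopy fiber of $G(P)\to Y_G(P)$ over $y$. Then
$B\mathcal E\simeq\hocolim_\Cob Y_G$ and
$\hocolim_{\mathcal E}\Phi\simeq\hocolim_\Cob G$ are both contractible. We have
just seen that $\Phi$ sends every morphism to a homology equivalence. By
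Lemma~\ref{gc}, each $\Phi(P,y)$ has the homology of a point.
\end{proof}

\section{General tangential structures.}\label{s:general}

It remains to pass from Theorem~\ref{B} to arbitrary structures. This is the
Moore--Postnikov argument of \cite[Section 9]{GRWII} and \cite[Section 7]{F}.

Now let $\Theta\colon(B,B^\partial)\to(\BO(2n+1),\BO(2n))$ be any map of pairs. Let
$N$ be a triad with a $\Theta$-structure $\ell$, and put $P=\vb N$. Write
$\mathcal M_\Theta(N_\infty)_\ell$ for the component of $(N,\ell)$ in
$\hocolim_g\N_\Theta(P^g)$. This is the homotopy colimit of the moduli spaces of
$\Theta$-structures on the triads $N\natural V_g$, each restricted to the component
of the stabilized structure. The proof of Lemma~\ref{unique} makes no use of the
connectivity of $\Theta$, so the choice of stabilizations does not matter.

\begin{thmstar}[Fernandes]
Let $n\geq3$, and let $N$ be connected with $(N,\hb N)$ $1$-connected and
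$\partial^{hv}N\neq\emptyset$. Let
\[
(N,\hb N)\xrightarrow{\ \ell'\ }(B',B'^\partial)\xrightarrow{\ u\ }(B,B^\partial)
\]
be a Moore--Postnikov $n$-factorization of the structure map, and put
$\Theta'=\Theta\circ u$. Then the Pontrjagin--Thom construction gives a map
\[
\mathcal M_\Theta(N_\infty)_\ell\longrightarrow
\bigl(\Omega^\infty\MT\Theta'\bigr)_{h\Aut_{\vb N}(u)}
\]
that is acyclic onto the path component it hits.
\end{thmstar}

\begin{proof}
The map $\ell'$ is strongly $n$-connected. So $B'^\partial$ is path-connected,
$(B',B'^\partial)$ is $1$-connected, and $(N,\ell')$ is a good nullbordism of $P$.
Thus Theorem~\ref{B} applies to $\Theta'$.

Put $\mathcal A=\Aut_{\vb N}(u)$. Choose the $\Theta'$-structures on the
stabilizations to factor through bundle maps to $\varepsilon^1\oplus TP$ that cover
the collapse maps $(P\times I)\natural V_1\to P$. Then $\mathcal A$ fixes all the
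$P^g$ and all the stabilizations, so it acts on the map
$F_{\Theta'}(P)\to Y_{\Theta'}(P)$. Taking homotopy orbits does not change homotopy
fibers. Hence
\begin{equation}\label{orbits}
F_{\Theta'}(P)_{h\mathcal A}\longrightarrow Y_{\Theta'}(P)_{h\mathcal A}
\end{equation}
is acyclic. By Theorem~\ref{genauer}, its target is the target in the statement.

We claim that $\Ng_{\Theta'}(P^g)_{h\mathcal A}\to\N_\Theta(P^g)$ is an equivalence
onto a union of components. Before taking orbits, the homotopy fiber over a triad
$W$ is the space of strongly $n$-connected lifts of its structure map along $u$,
relative to $P$. Suppose that $q$ is such a lift. Up to equivalence,
$(B',B'^\partial)$ is built from $(W,\hb W)$ by attaching cells of dimension at
least $n+1$ to both members, and then cells of dimension at least $n+2$ to the
first. By the truncation of the fibers of $u$, every lift extends over such cells
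in a contractible space of ways.

So precomposition with $q$ is an equivalence from the space of endomorphisms of
$(B',B'^\partial)$, over $(B,B^\partial)$ and under $P$, to the space of all lifts.
It takes self-equivalences to strongly $n$-connected lifts. Conversely, if
$\varphi\circ q$ is strongly $n$-connected, then the same argument applied to
$\varphi\circ q$ produces a homotopy inverse of $\varphi$. The fiber is therefore an
$\mathcal A$-torsor, which proves the claim.

Passing to the colimit over $g$, we see that $\mathcal M_\Theta(N_\infty)_\ell$ is
equivalent to the component of $(N,\ell')$ in the source of \eqref{orbits}. An
acyclic map is a bijection on components and is acyclic on each, so the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\Theta$ to be the identity. The spaces of $\Theta$-structures relative to the
vertical boundary are then contractible, so
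$\mathcal M_\Theta(N_\infty)_\ell\simeq\BDiff_{\vb}(N_\infty)$ and $u=\Theta_N$.
\end{proof}

\end{document}
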